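# A short energy proof of the narrow escape law on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Singer, Schuss and Holcman found that reflected Brownian motion in a smooth bounded domain $\Omega$ of a Riemannian surface reaches a boundary arc of relative length $\varepsilon$ in mean time $\frac{|\Omega|}{\pi D}[\log\frac1\varepsilon+O(1)]$. We prove this by testing the equation against a truncated logarithm. The proof uses no Neumann function, integral equation or auxiliary boundary value problem. It is uniform in the starting point, boundary layer included, and it also gives the corner and cusp laws. Dini continuity of the tangent suffices, while for $C^1$ boundaries the bounded remainder can fail.

## 1. Introduction

Let $\Omega$ be a connected, relatively compact Lipschitz domain of area $A$ in a smooth Riemannian surface. A Brownian particle with diffusion coefficient $D$ is absorbed on an arc $\Gamma\subset\partial\Omega$ and reflected on the rest of the boundary. As in [1], we start from the boundary value problem for its mean escape time $u(x)$:

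$$D\Delta u=-1\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma,\qquad \partial_nu=0\ \text{ on }\partial\Omega\setminus\Gamma .$$

We use the usual weak formulation. Put

$$V=\{v\in H^1(\Omega):v|_\Gamma=0\},\qquad \mathcal E(v,w)=\int_\Omega\langle\nabla v,\nabla w\rangle\,dA,\qquad \|\nabla v\|^2=\mathcal E(v,v).$$

Then $u$ is the unique element of $V$ such that

$$D\,\mathcal E(u,v)=\int_\Omega v\,dA\qquad\text{for all }v\in V. \tag{1}$$

It is continuous in $\Omega$, so bounds proved almost everywhere hold everywhere. We write $\bar u=A^{-1}\int_\Omega u\,dA$.

Fix $p\in\partial\Omega$. Assume that near $p$ the boundary consists of two $C^1$ arcs leaving $p$ with interior angle $\alpha\in(0,2\pi)$. Assume also that these arcs are *Dini at $p$*. This means that, in normal coordinates at $p$, their arclength parametrizations $z(\sigma)$ satisfy

$$|z'(\sigma)-z'(0)|\le\omega(\sigma),\qquad \omega\text{ nondecreasing},\qquad \int_0^1\frac{\omega(\sigma)}{\sigma}\,d\sigma<\infty .$$

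A smooth boundary is the case $\alpha=\pi$, $\omega(\sigma)=C\sigma$.

**Theorem 1.** *Let $\Gamma$ be a boundary arc of length $\ell=\varepsilon|\partial\Omega|$ containing $p$. As $\varepsilon\to0$, uniformly in $x\in\Omega$,*

$$u(x)=\frac{A}{\alpha D}\left[\log\Big(1+\frac{\operatorname{dist}(x,p)}{\ell}\Big)+O(1)\right].$$

*Both $\bar u$ and, uniformly outside any fixed neighbourhood of $p$, the values $u(x)$ are equal to*

$$\frac{A}{\alpha D}\left[\log\frac1\varepsilon+O(1)\right]. \tag{2}$$

For $\alpha=\pi$, formula (2) is the main theorem of [1]. For $\alpha\ne\pi$ it is the corner law of that paper.

### Earlier work

Holcman and Schuss [2] derived the planar formula, and Singer, Schuss and Holcman [1] extended it to surfaces. They represent $u$ by the Neumann function and expand the resulting integral equation in power series, assuming an analytic boundary. Pillay, Ward, Peirce and Kolokolnikov [3] obtained further terms by matched asymptotics. These derivations are formal.

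The main rigorous or exact results are the following.

* Ammari, Kalimeris, Kang and Lee [4] treat simply connected planar $C^2$ domains. They obtain the constant term, with error $O(\varepsilon)$ away from the window. They use the boundary singularity of the Neumann function and invert a logarithmic integral operator between weighted spaces. See also Chen and Friedman [5].
* Caginalp and Chen [6] solve the disc exactly. Grebenkov [7] gives an exact formula for simply connected planar domains in terms of the Riemann map.
* Carillo, Lelièvre, Normand and Vaes [8] treat several windows in smooth planar domains, with a quasi-stationary initial law. Their approximate solutions are logarithmic potentials corrected by solutions of Neumann problems.
* Delande, Lelièvre, Nectoux and Normand [9] treat deterministic starting points in the same setting, down to distance about $1/|\log\varepsilon|$ from the windows. They give two proofs, one based on [8] and one on Neumann functions.
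* Nursultanov, Trad, Tzou and Tzou [10] treat the related problem of a small interior trap on a surface.

### What is new

The main contribution is the proof in Section 3. The arguments of [1, 4, 7, 8, 9] first construct a global object, namely a Neumann function, a Neumann corrector or a Riemann map. They then depend on its behaviour at the boundary. We remove this step, along with all analysis of the singular flux on $\Gamma$.

We use basic calculus in $H^1$: traces, truncation, and absolute continuity on almost every line. Beyond that, we quote only the Sobolev–Poincaré inequality. On a fixed, connected, relatively compact Lipschitz domain of dimension two, it states that

$$\|v-\bar v\|_{L^q}\le C_q\|\nabla v\|\qquad(v\in H^1,\ 1\le q<\infty). \tag{3}$$

This is the standard consequence of the Sobolev and Rellich theorems [11], and it does not involve the window.

The same argument covers any smooth metric, any topology, the boundary layer, corners and cusps (Theorem 2). Theorem 3 shows what survives for $C^1$ boundaries. We do not evaluate the $O(1)$ term, as is done for special shapes in [1] and for smooth planar domains in [4, 9].

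The individual devices are classical. Testing against an equilibrium potential is standard in metastability [12], and capacity methods for small Dirichlet windows appear in [13, 14]. Strip coordinates and the Dini condition come from the work of Ahlfors and Warschawski on conformal maps (see [15]). Step 3 below combines the Courant–Lebesgue choice of good cross-sections with Stampacchia's truncation method [16].

From now on $D=1$, which amounts to replacing $u$ by $Du$. All constants, including those in $O(\cdot)$, are independent of $\Gamma$.

## 2. Log-polar coordinates

Let $(r,\vartheta)$ be geodesic polar coordinates at $p$, and fix a small $r_0$. Put

$$t=\log(r_0/r)\ \text{ on }N=\Omega\cap\{r<r_0\},\qquad t=0\ \text{ on }\Omega\setminus N.$$

On $N$ the metric is $r^2\big(dt^2+(1+O(r^2))\,d\vartheta^2\big)$.

Along either boundary arc $z=re^{i\vartheta}$, both $z/(\sigma z'(0))$ and $\sigma z'/z$ equal $1+O(\omega(\sigma))$, and $\sigma\le2r$. Taking real and imaginary parts of $z'/z$ shows that the arc is a graph over $t$. So, after a rotation, $N=\{t>0,\ \vartheta_0(t)<\vartheta<\vartheta_1(t)\}$ with

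$$|\vartheta_0|+|\vartheta_1-\alpha|+|\vartheta_0'|+|\vartheta_1'|=O(\omega(2r)).$$

Set $\theta=\alpha(\vartheta-\vartheta_0)/(\vartheta_1-\vartheta_0)$. The coordinates $(t,\theta)$ identify $N$ with the half-strip $(0,\infty)\times(0,\alpha)$. Write

$$\partial v=(v_t,v_\theta),\qquad m_v(s)=\frac1\alpha\int_0^\alpha v(s,\theta)\,d\theta .$$

Double integrals are taken with respect to $dt\,d\theta$. We need four facts.

**(a)** *On $N$ we have $\langle\nabla v,\nabla w\rangle\,dA=(I+B)\partial v\cdot\partial w\;dt\,d\theta$, where the matrix $B$ satisfies $|B|\le\frac12$ and $\iint(|B|^2+|B_{11}|)<\infty$.*

Indeed, the factor $r^2$ in the metric cancels in dimension two. Thus $B=O(r^2+\omega(2r))$, which is small when $r_0$ is small and is integrable against $|dt|=dr/r$. Note that (a) implies $\iint|\partial v|^2\le2\|\nabla v\|^2$.

**(b)** $\int_\Omega t\,dA<\infty$.

This holds because $\log r$ is integrable.

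**(c)** *For some $q>2$, we have $\|v-m_v(s)\|_{L^q(\Omega)}\le C\|\nabla v\|$ for all $v\in H^1(\Omega)$ and $0\le s\le1$.*

This follows from (3), since the trace inequality on the rectangle $(0,1)\times(0,\alpha)$ gives $|m_v(s)-\bar v|\le C\|v-\bar v\|_{H^1(\Omega)}$.

**(d)** *There is $L\ge2$ such that $\Gamma$ lies in $\{t\ge L\}$ and contains the part $\{t>L\}$ of one side of the half-strip.*

Take $L=\log(r_0/a)$, where $a=\sup_\Gamma r$. For small $\ell$ we have $\ell/4\le a\le\ell$.

## 3. The proof

A total flux $A$ must cross a channel of width $\alpha$ and length $L$. This suggests that $u$ is close to

$$\phi=\frac A\alpha\,(L-t)^+ .$$

**Proposition.** *If (a)–(d) hold, then $\bar u=\frac A\alpha L+O(1)$ and $|u-\phi|\le C$ on $\Omega$.*

**Proof.**

**Step 1: the test functions.** For $0\le s\le L$, let

$$\psi_s=\min\{(L-t)^+,\,L-s\}\in V,$$

so that $\phi=\frac A\alpha\psi_0$. We have $0\le L-s-\psi_s\le t$. Also $\partial\psi_s=(-1,0)$ on $\{s<t<L\}$, and the gradient vanishes elsewhere. Hence (b) and (a) give

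$$\int_\Omega\psi_s\,dA=A(L-s)+O(1),\qquad \mathcal E(\psi_s,\psi_0)=\alpha(L-s)+O(1). \tag{4}$$

For $v\in V$, (a) and Cauchy–Schwarz give

$$\mathcal E(\psi_s,v)=-\iint_{s<t<L}v_t+O(\|\nabla v\|)=\alpha m_v(s)-\alpha m_v(L)+O(\|\nabla v\|).$$

By (d), $v$ vanishes at one end of each cross-section beyond $L$. So $|m_v(t)|\le\int_0^\alpha|v_\theta|\,d\theta$ for almost every $t>L$, and

$$|m_v(L)|\le\int_L^{L+1}\big(|m_v|+|m_v'|\big)\,dt\le\iint_{L<t<L+1}\Big(|v_\theta|+\frac{|v_t|}{\alpha}\Big)\le C\|\nabla v\|.$$

Therefore, uniformly in $s$,

$$\mathcal E(\psi_s,v)=\alpha\,m_v(s)+O(\|\nabla v\|)\qquad(v\in V). \tag{5}$$

**Step 2: the error has bounded energy and bounded means.** Let $w=u-\phi\in V$. By (1), (5) and (c),

$$\|\nabla w\|^2=\mathcal E(u,w)-\frac A\alpha\mathcal E(\psi_0,w)=\int_\Omega\big(w-m_w(0)\big)\,dA+O(\|\nabla w\|)=O(\|\nabla w\|).$$

So $\|\nabla w\|\le C$. Now (5), (1) and (4) give, for $0\le s\le L$,

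$$\alpha\,m_w(s)=\mathcal E(\psi_s,w)+O(1)=\int_\Omega\psi_s\,dA-\frac A\alpha\mathcal E(\psi_s,\psi_0)+O(1)=O(1).$$

Taking $s=0$ and using (c), we get $\bar w=O(1)$. With (4), this proves $\bar u=\frac A\alpha L+O(1)$.

**Step 3: the pointwise bound.** Since $\iint w_\theta^2\le C$, for each $j=1,\dots,\lfloor L\rfloor$ we can choose $s_j\in(j-1,j)$ such that $w(s_j,\cdot)$ is absolutely continuous and $\int_0^\alpha w_\theta(s_j,\theta)^2\,d\theta\le C$. The mean $m_w(s_j)$ is bounded, so $|w|\le C$ on each cut $\{t=s_j\}$.

The cuts divide $\Omega$ into pieces, the first of which contains $\Omega\setminus N$. On each piece $\phi$ varies by at most $2A/\alpha$. Fix a piece $U$ and put $c=\inf_U\phi$. Then $|u-c|\le M$ on the cuts bounding $U$, with $M$ independent of $U$ and $\Gamma$. It remains to bound $|u-c|$ inside $U$.

Fix a sign. For $k\ge M$, define

$$v_k=\big(\pm(u-c)-k\big)^+\ \text{ in }U,\qquad v_k=0\ \text{ elsewhere}.$$

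This function vanishes on all the cuts. It also vanishes on $\Gamma$, because only the last piece adjoins $\Gamma$, and $c=0$ for that piece. Thus $v_k\in V$ and $m_{v_k}(s_1)=0$.

Let $\mu(k)$ be the area of $\{v_k>0\}$, and let $f(k)=\int_\Omega v_k\,dA=\int_k^\infty\mu$. By (1),

$$\|\nabla v_k\|^2=\pm\mathcal E(u,v_k)\le f(k).$$

Hölder's inequality and (c) now give

$$f\le\mu^{1-1/q}\,\|v_k\|_{L^q}\le C\mu^{1-1/q}f^{1/2}.$$

That is, $f^\beta\le C\mu$ with $\beta=q/(2q-2)<1$. Since $\mu\le A$, we get $f(M)\le C$. Since $f'=-\mu$ almost everywhere, we get $(f^{1-\beta})'\le-1/C$ as long as $f>0$. Hence $f(M+C')=0$ for a constant $C'$. Using both signs, $|u-c|\le M+C'$ on $U$. ∎

**Proof of Theorem 1.** Put $r=\operatorname{dist}(x,p)$, which is bounded on $\Omega$. Since $\ell/4\le a\le\ell$, we have $L=\log(1/\varepsilon)+O(1)$ and

$$(L-t)^+=\log^+\frac{\min(r,r_0)}{a}=\log\Big(1+\frac r\ell\Big)+O(1).$$

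The Proposition gives all the assertions. ∎

## 4. Cusps

The Proposition uses only (a)–(d), so it applies to any domain with a half-strip end that satisfies them. Problem (1) remains well posed, because (5) and (c) make $\mathcal E$ coercive on $V$ for each fixed $\Gamma$.

**Theorem 2.** *The following expressions give both $\bar u$ and, uniformly outside any fixed neighbourhood of the tip, the values of $u$.*

*(i) Let $\Omega$ be the planar region between two internally tangent circles of diameters $1$ and $d<1$. Let $\Gamma$ be an arc of length $\ell\to0$ on either circle, ending at the point of tangency. The escape time is*

$$\frac{A}{(d^{-1}-1)D}\Big[\frac1\ell+O(1)\Big].$$

*(ii) Let $\Omega$ be a bounded connected planar domain that coincides near the origin with $\{x>0,\ 0<y<\kappa x^{1+\lambda}\}$, where $\kappa,\lambda>0$, and is Lipschitz elsewhere. Let $\Gamma$ be a boundary arc containing the tip and shrinking to it, and put $a=\sup_\Gamma x$. The escape time is*

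$$\frac AD\Big[\frac1{\kappa\lambda\,a^{\lambda}}+O(1)\Big].$$

Part (i) is the cusp formula of [1]. The order $a^{-\lambda}$ in (ii) is predicted there without a constant. We know of no earlier proof of (ii).

**Proof.** We begin with a criterion for (b) and (c). Suppose that (a) holds, and that on $N$ we have $dA=\rho\,dt\,d\theta$ with $\rho\le C(1+t)^{-2-\delta}$ for some $\delta>0$. Then (b) is immediate.

Take $q=2+\delta$. On each rectangle $(j,j+1)\times(0,\alpha)$, inequality (3) and the trace inequality bound the $L^q(dt\,d\theta)$ norm of $v-m_v(j)$ by $C\|\nabla v\|$. For $0\le s\le1$, Cauchy–Schwarz gives $|m_v(j)-m_v(s)|\le C(1+|j|)^{1/2}\|\nabla v\|$. Hence

$$\int_N|v-m_v(s)|^q\,dA\le C\|\nabla v\|^q\sum_j(1+|j|)^{-1-\delta/2}\le C\|\nabla v\|^q. \tag{6}$$

(i) Take the circles to be $|z-\frac12|=\frac12$ and $|z-\frac d2|=\frac d2$. The map $\zeta=1/z$ sends $\Omega$ onto the strip $1<\operatorname{Re}\zeta<1/d$. By symmetry, we may assume that it sends $\Gamma$ into $\{\operatorname{Im}\zeta>0\}$. Put

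$$t=(\operatorname{Im}\zeta)^+,\qquad\theta=\operatorname{Re}\zeta-1,\qquad\alpha=d^{-1}-1.$$

Then (a) holds with $B=0$. The area density is $|\zeta|^{-4}\le C(1+|\operatorname{Im}\zeta|)^{-4}$, which gives (b). Summing over all $j\in\mathbb Z$ in (6) covers the whole of $\Omega$ and gives (c). If $\Gamma$ lies on the circle of diameter $b\in\{1,d\}$, then (d) holds with $L=b^{-1}\cot(\ell/b)=1/\ell+O(\ell)$.

(ii) Let $h(x)=\kappa x^{1+\lambda}$, and let $N$ be the part of the cusp where $x<x_0$, for a small $x_0$. Put $t=0$ outside $N$. On $N$ put

$$t=\int_x^{x_0}\frac{d\xi}{h(\xi)}=\frac{x^{-\lambda}-x_0^{-\lambda}}{\kappa\lambda},\qquad\theta=\frac y{h(x)},\qquad\alpha=1.$$

Then

$$|\nabla v|^2\,dA=\big[(v_t+\theta h'v_\theta)^2+v_\theta^2\big]\,dt\,d\theta .$$

So $B_{11}=0$, $|B|\le C|h'|\le\frac12$, and $\iint|B|^2\le C\int_0^{x_0}(h'^2/h)\,dx<\infty$. This is (a).

The area density is $\rho=h^2\le C(1+t)^{-2-2/\lambda}$, which gives (b) and (6). Together with (3) and the trace inequality on the Lipschitz domain $\{t<1\}$, estimate (6) gives (c). Finally, (d) holds with $L=1/(\kappa\lambda a^\lambda)+O(1)$.

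In both cases $t$ is bounded outside any neighbourhood of the tip, and the Proposition applies. ∎

## 5. Boundaries that are only $C^1$

The formula in [1] is announced for boundaries that are "at least $C^1$", although its derivation assumes analyticity. At $C^1$ regularity the leading term is correct, but the remainder need not be bounded.

**Theorem 3.** *(i) Without the Dini condition, Theorem 1 holds with $o(\log\frac1\varepsilon)$ in place of $O(1)$.*

*(ii) There is a bounded planar $C^1$ domain, with windows shrinking to a boundary point, for which*

$$\bar u\ge\frac A{\pi D}\Big[\log\frac1\varepsilon+\log\log\frac1\varepsilon-C\Big].$$

*The same bound holds for the average of $u$ over any fixed closed disc in $\Omega$.*

**Proof.** (i) For $C^1$ arcs we can take $\omega(\sigma)\to0$. All of Section 2 remains valid except the integrability in (a). Since $B\to0$ as $t\to\infty$,

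$$K:=1+\iint_{t<L}|B|=o(L).$$

Integrability was used only in (4) and (5), where the errors now become $O(K)$ and $O(\sqrt K\,\|\nabla v\|)$. Step 2 then gives $\|\nabla w\|=O(\sqrt K)$ and $m_w(s)=O(K)$. Step 3 applies with $M=O(K)$ and gives $|u-\phi|\le CK$.

(ii) Put $t=\log(1/r)$ and $\gamma(t)=\pi t/(t+1)$. Choose $\Omega$ to coincide with $\{0<\vartheta<\gamma(t)\}$ in a small disc $\{t>t_0\}$, and to be smooth away from the origin. Its boundary is $C^1$, because

$$\frac{d}{dr}\big(re^{i\gamma}\big)=e^{i\gamma}(1-i\gamma')\to-1\qquad\text{as }r\to0.$$

Let $\Gamma=\partial\Omega\cap\{r\le e^{-L}\}$, so that $L=\log(1/\varepsilon)+O(1)$. Put

$$R=\int_{t_0}^L\frac{ds}{\gamma(s)}=\frac{L+\log L}{\pi}+O(1).$$

Define $v\in V$ by $v=\int_t^Lds/\gamma(s)$ for $t_0<t<L$, by $v=0$ for $t\ge L$, and by $v=R$ on the rest of $\Omega$. Then $\|\nabla v\|^2=R$ and $\int_\Omega v\,dA=AR+O(1)$. By (1),

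$$0\le\|\nabla(u-Av)\|^2=A\bar u-2A\int_\Omega v\,dA+A^2R=A\bar u-A^2R+O(1).$$

Thus $\bar u\ge AR-C$, as claimed.

In the coordinates of Section 2, this domain has $B=O(1/(1+t))$, which is square integrable. So (5) still holds, and with it the bound $\|\nabla w\|\le C$. By (c) and (b), the average of $u$ over a fixed closed disc in $\Omega$ differs from $\bar u$ by $O(1)$. ∎
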